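\documentclass[a4paper,10pt,fleqn]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\R^d}}
\newcommand{\dt}{\partial_t}
\newcommand{\fL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tb}{\overline{\T}}
\newcommand{\PX}{\mathcal{P}(\X)}
\newcommand{\CPX}{C(\Tb,\PX)}
\newcommand{\HPX}{\mathcal{C}^{1/2}(\Tb,\PX)}
\newcommand{\Cb}{C_b(\T\times\X)}
\newcommand{\Cbb}{C_b(\Tb\times\X)}
\newcommand{\Cc}{C_c^\infty(\X)}
\newcommand{\cF}{\mathfrak{f}}
\newcommand{\cG}{\mathfrak{g}}
\newcommand{\HJ}{\mathcal{S}_{\mathit{HJB}}}
\newcommand{\XK}{\mathcal{X}_K}
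\renewcommand{\epsilon}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent$\diamond$ \textit{#1.}\ }

\title[A short proof for fully nonlinear mean field games]
{A short proof of well-posedness for fully nonlinear parabolic mean field games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the general existence and uniqueness theorem of
Chowdhury, Jakobsen, and Krupski for fully nonlinear mean field games driven by
an arbitrary L\'evy operator in $\X$. No assumption is added: the equations may
degenerate, and no moments are required. The Fokker--Planck equation is replaced
by an explicit Euler scheme built on the L\'evy semigroup. For every time step
the scheme takes values in the same compact convex set, defined by a single
inequality, and existence follows from the Schauder theorem. The proof uses no
Lyapunov functions, viscosity solutions, or set-valued maps.
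\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the mean field game system
\begin{align}\label{eq:mfg}
\left\{\begin{aligned}
-\dt u&=F(\fL u)+\cF(m)&&\text{on $\T\times\X$},&\quad u(T)&=\cG(m(T)),\\
\dt m&=\fL^*\big(F'(\fL u)\,m\big)&&\text{on $\T\times\X$},&\quad m(0)&=m_0,
\end{aligned}\right.
\end{align}
where $\T=(0,T)$ and $\fL$ generates a L\'evy process. Mean field games go back
to Lasry--Lions \cite{LL} and Huang--Malham\'e--Caines \cite{HMC}. Problem
\eqref{eq:mfg}, in which each player chooses the speed at which her process runs,
was introduced by Chowdhury--Jakobsen--Krupski \cite{CJK}. Their main theorem
\cite[Theorem~2.9]{CJK} gives existence and uniqueness under five conditions on
the two uncoupled equations. They verify these conditions for non-degenerate
local and nonlocal problems in \cite{CJK}, and for some degenerate ones in
\cite{CJK2}.

Our objective is a simpler proof of that theorem in its full generality. We do not
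revisit the verification of its conditions in concrete cases.

The existence proof in \cite{CJK} has several layers. A Lyapunov function adapted
to the tails of $m_0$ and of the L\'evy measure is constructed. Each part of
$\fL$ is approximated by a bounded operator, with estimates on that function. The
approximate Fokker--Planck equations are solved in $L^1$ and shown to preserve
positivity. Finally, the Kakutani--Glicksberg--Fan theorem is applied to the sets
of solutions of the limit equation. Stability of $u$ is taken from the theory of
viscosity solutions. We know of no shorter proof in the literature.

Our proof rests on the following three observations.
\begin{enumerate}
\item The inequality
$|m(t)[\phi]-m(s)[\phi]|\le K\|\fL\phi\|_\infty|t-s|$, $\phi\in\Cc$, together
with $m(0)=m_0$, already defines a compact convex set of flows of probability
measures. Cutoff functions give tightness, and mollified Lipschitz functions give
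equicontinuity.
\item If $P_r$ is the semigroup of $\fL$, then $(P_r-I)/r$ is an average of the
operators $P_s\fL$. Hence the Euler scheme based on it satisfies this inequality
with the same constant $K$ for all time steps. The scheme is given by a formula
that visibly preserves mass and positivity.
\item The scheme is single-valued even when the Fokker--Planck equation has many
solutions. We therefore find a fixed point first and let the time step vanish
afterwards. One lemma justifies both operations.
\end{enumerate}

The ingredients have precedents. Discretising a nonlinear Fokker--Planck
equation, applying the Schauder theorem, and passing to the limit is the method of
Carlini--Silva \cite{CS}. Chowdhury--Ersland--Jakobsen \cite{CEJ} use it for
nonlocal games with controlled drift, with a semi-Lagrangian scheme and the
Lyapunov function of \cite{CJK}. Our scheme is a Markov chain approximation in the
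sense of \cite{KD}. Bounded approximations of generators are a classical tool for
martingale problems \cite[Chapter~4]{EK}, and cutoff functions are used to prove
tightness for L\'evy-type processes, see \cite{Ku} and the work of Schilling cited
there. For the linear equation $\dt m=\fL^*(bm)$, see also \cite{DGPR}. A footnote
in \cite{CJK} suggests the direct use of the maximum principle, which we carry out
in Lemma~\ref{lem:hjb}. The uniqueness computation is that of Lasry--Lions
\cite{LL}, completed for non-strictly convex $F$ as in \cite{CJK}. Our only
addition to it is a short proof that $u$ is an admissible test function.

Section~\ref{sec:main} states the theorem, and Section~\ref{sec:prelim} collects
facts on L\'evy operators and measures. Sections~\ref{sec:hjb} and~\ref{sec:fp}
treat the two equations separately, and Section~\ref{sec:mfg} proves the theorem.
The appendix reconciles two possible meanings of $\fL u$. No result of \cite{CJK}
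is used. Beyond basic measure theory we need only the existence of the L\'evy
semigroup and the theorems of Prokhorov, Arzel\`a--Ascoli, and Schauder.

\section{Main results}\label{sec:main}

\subsection{Assumptions and solution concepts}
We write $m[\phi]=\int\phi\,dm$ and let $B_r$ be the open ball of radius $r$ about
the origin. The Rubinstein--Kantorovich norm of a finite signed measure is
\begin{align*}
\|\mu\|_0=\sup\big\{\mu[\psi]:\ \|\psi\|_\infty\le1,\ \operatorname{Lip}\psi\le1\big\}.
\end{align*}
It metrises weak convergence on the set $\PX$ of probability measures
\cite[\S8.3]{Bo}. The space $\CPX$ carries the distance induced by
$\sup_t\|\cdot\|_0$, and $\HPX$ consists of the flows with
$\|m(t)-m(s)\|_0\le C|t-s|^{1/2}$ for some $C$. The couplings are maps
$\cF:\CPX\to\Cb$ and $\cG:\PX\to C_b(\X)$. The assumptions are labelled as in
\cite{CJK}.\footnote{In \cite{CJK}, (A1) also asks that $F'$ be H\"older
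continuous, which we do not use. H\"older continuity of flows is defined there
point by point; this can only enlarge $\HPX$ and strengthen (S1)--(S5) below.}
\begin{description}
\item[(L)] There are $c\in\X$, $a\in\R^{d\times d}$, and a measure $\nu\ge0$ on
$\X\setminus\{0\}$ with $\int(1\wedge|z|^2)\,\nu(dz)<\infty$, such that for
$\phi\in C_b^2(\X)$
\begin{align*}
\fL\phi(x)={}&c\cdot\nabla\phi(x)+\tr\big(aa^TD^2\phi(x)\big)\\
&+\int_\X\big(\phi(x+z)-\phi(x)-\mathbf{1}_{B_1}(z)\,z\cdot\nabla\phi(x)\big)\,\nu(dz).
\end{align*}
\item[(A1)] $F\in C^1(\R)$ and $F'\ge0$.
\item[(A2)] $F$ is convex.
\item[(A3)] $m_0\in\PX$.
\item[(A4)] $\cF$ and $\cG$ are continuous, with the supremum norm on their values.
\item[(A5)] For all $m_1,m_2\in\CPX$ and $\mu_1,\mu_2\in\PX$,
\begin{align*}
&\int_0^T(m_1-m_2)(t)\big[\cF(m_1)(t)-\cF(m_2)(t)\big]\,dt\le0,\\
&(\mu_1-\mu_2)\big[\cG(\mu_1)-\cG(\mu_2)\big]\le0.
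\end{align*}
\end{description}

The uncoupled equations are
\begin{align}
-\dt u&=F(\fL u)+f\quad\text{on $\T\times\X$},& u(T)&=g,\label{eq:hjb}\\
\dt m&=\fL^*(bm)\quad\text{on $\T\times\X$},& m(0)&=m_0.\label{eq:fp}
\end{align}
A classical solution of \eqref{eq:hjb} need not be $C^2$ in space, so we specify
the meaning of $\fL u$. For $w\in C_b(\X)$ and $v\in C(\X)$ we write $\fL w=v$ if
this holds in the sense of distributions, that is,
\begin{align}\label{eq:Lw}
\fL(w*\varphi)=v*\varphi\qquad\text{for every $\varphi\in\Cc$}.
\end{align}
For $w\in C_b^2(\X)$ this agrees with (L), by the Fubini theorem.

\begin{definition}
(a) A \emph{bounded classical solution} of \eqref{eq:hjb} is a function $u\in\Cbb$
such that $\dt u$ and $\fL u$ exist and are continuous on $\T\times\X$, and
\eqref{eq:hjb} holds at every point.

(b) For $b\in\Cb$, a \emph{very weak solution} of \eqref{eq:fp} is a flow
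$m\in\CPX$ such that, for all $w\in C_c^\infty(\Tb\times\X)$ and $t\in\Tb$,
\begin{align}\label{eq:weak}
m(t)[w(t)]-m_0[w(0)]=\int_0^tm(s)\big[\dt w(s)+b(s)\fL w(s)\big]\,ds.
\end{align}

(c) A pair $(u,m)$ is a \emph{classical--very weak solution} of \eqref{eq:mfg} if
(a) holds with $(f,g)=(\cF(m),\cG(m(T)))$, the function $b=F'(\fL u)$ is bounded,
and (b) holds with this $b$.
\end{definition}

\begin{remark}\label{rem:classical}
One may instead require in (a) that $\fL u$ be given pointwise by the formula in
(L). This is a special case of \eqref{eq:Lw}, see Appendix~\ref{app}. The theorem
below and its proof are unchanged if this or any other narrower notion of classical
solution is used in both the hypotheses and the conclusion. Indeed, every $u$ in
the proof is either supplied by (S1) or belongs to a given solution of
\eqref{eq:mfg}.
\end{remark}

\subsection{General well-posedness theory}
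Let $\HJ$ be the set of bounded classical solutions of \eqref{eq:hjb} with data
$(\cF(\mu),\cG(\mu(T)))$, where $\mu$ ranges over $\HPX$.
\begin{description}
\item[(S1)] Each $\mu\in\HPX$ gives rise to at least one such solution.
\item[(S2)] If $u_n,u\in\HJ$ and $\|u_n-u\|_\infty\to0$, then
$\fL u_n(t)\to\fL u(t)$ locally uniformly in $\X$, for each $t\in\T$.
\item[(S3)] There is $K>0$ such that $\|F'(\fL u)\|_\infty\le K$ for all $u\in\HJ$.
\item[(S4)] $\dt u,\fL u\in\Cb$ for all $u\in\HJ$.
\item[(S5)] If $u\in\HJ$ and $b=F'(\fL u)$ is bounded, then \eqref{eq:fp} has at
most one very weak solution.
\end{description}

\begin{theorem}[{\cite[Theorem~2.9]{CJK}}]\label{thm:main}
Assume \textup{(L), (A1), (A3)}.
\begin{enumerate}
\item[(i)] Under \textup{(A4), (S1), (S2), (S3)}, problem \eqref{eq:mfg} has a
classical--very weak solution.
\item[(ii)] Under \textup{(A2), (A5), (S4), (S5)}, it has at most one.
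\end{enumerate}
\end{theorem}

Conditions (L), (A1), (A3) are in force from now on.

\section{Preliminaries}\label{sec:prelim}

Let $\rho_\delta\ge0$ be a standard mollifier supported in $B_\delta$. Convolutions
are taken in space only. Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and
$\chi=1$ on $B_1$, and put $\chi_R=\chi(\,\cdot\,/R)$.

\subsection{L\'evy operators}
Let $r\ge1$, and split the integral in (L) at $|z|=1$ and $|z|=r$. For
$p\in\{1,\infty\}$ and $\phi\in\Cc$, the Taylor formula gives
\begin{align}\label{eq:taylor}
\|\fL\phi\|_p\le C_r\big(\|\nabla\phi\|_p+\|D^2\phi\|_p\big)+2\nu(B_r^c)\|\phi\|_p,
\end{align}
with $C_r$ independent of $\phi$. In particular $\fL\phi\in L^1(\X)$. Taking
$\phi=\chi_R$ and letting first $R$ and then $r$ tend to infinity, we obtain
\begin{align}\label{eq:cutoff}
\lim_{R\to\infty}\|\fL\chi_R\|_\infty=0.
\end{align}

We use the following standard fact \cite[Corollary~11.6, Theorem~31.5]{Sa}. There
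are $p_r\in\PX$, the laws of the L\'evy process at times $r\ge0$, such that
$P_r\phi=\int\phi(\,\cdot+z)\,p_r(dz)$ is a strongly continuous contraction
semigroup on $C_0(\X)$ whose generator coincides with $\fL$ on $\Cc$. Thus
$P_r\phi-\phi=\int_0^rP_s\fL\phi\,ds$ for $\phi\in\Cc$, and so
\begin{align}\label{eq:hille}
\Big\|\frac{P_r\phi-\phi}{r}\Big\|_\infty\le\|\fL\phi\|_\infty,\qquad
\lim_{r\to0}\Big\|\frac{P_r\phi-\phi}{r}-\fL\phi\Big\|_\infty=0.
\end{align}

\begin{lemma}\label{lem:pmp}
If $\fL w=v$ in the sense of \eqref{eq:Lw} and $w$ has a global maximum at $x_0$,
then $v(x_0)\le0$.
\end{lemma}
\begin{proof}
For $w\in C_b^2(\X)$ this is read off from (L). In general, take $\epsilon>0$ and
$0\le\eta\in\Cc$ whose only maximum point is $x_0$. We have
$w*\rho_\delta\le w(x_0)$ and $(w*\rho_\delta)(x_0)\to w(x_0)$. Hence, for small
$\delta$, the function $w*\rho_\delta+\epsilon\eta$ has a global maximum point
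$x_\delta$, and $x_\delta\to x_0$. There
$(v*\rho_\delta+\epsilon\fL\eta)(x_\delta)\le0$. Let $\delta\to0$ and then
$\epsilon\to0$.
\end{proof}

\subsection{A compact set of flows}
For $K\ge0$, let $\XK$ be the set of $m\in\CPX$ such that $m(0)=m_0$ and
\begin{align}\label{eq:XK}
\big|m(t)[\phi]-m(s)[\phi]\big|\le K\|\fL\phi\|_\infty|t-s|
\quad\text{for all $\phi\in\Cc$, $s,t\in\Tb$}.
\end{align}

\begin{lemma}\label{lem:compact}
The set $\XK$ is non-empty, convex, compact, and contained in $\HPX$.
\end{lemma}
\begin{proof}
It is closed and convex, and it contains the constant flow. For $m\in\XK$,
\begin{align*}
m(t)(B_{2R})\ge m(t)[\chi_R]\ge m_0[\chi_R]-KT\|\fL\chi_R\|_\infty.
\end{align*}
The right-hand side tends to $1$ by \eqref{eq:cutoff}. By the Prokhorov theorem,
all the measures $m(t)$ lie in one compact subset of $\PX$.

In the definition of $\|\cdot\|_0$ it suffices to take $\psi$ with compact support,
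as one sees by truncating $\psi$ at the levels $\pm(R-|x|)^+$. For such $\psi$ and
$\delta\le1$ we have $\|\psi-\psi*\rho_\delta\|_\infty\le\delta$, and
$\|\fL(\psi*\rho_\delta)\|_\infty\le C/\delta$ by \eqref{eq:taylor}. Therefore
\begin{align*}
\|m(t)-m(s)\|_0\le2\delta+CK|t-s|/\delta.
\end{align*}
The choice $\delta=\sqrt{|t-s|/T}$ gives a $\frac12$-H\"older bound that is uniform
over $\XK$. The Arzel\`a--Ascoli theorem now gives compactness.
\end{proof}

\section{Hamilton--Jacobi--Bellman equations}\label{sec:hjb}

\begin{lemma}\label{lem:hjb}
For $i=1,2$, let $u_i$ be a bounded classical solution of \eqref{eq:hjb} with
bounded data $(f_i,g_i)$, and let $F'(\fL u_i)$ be bounded. Then
\begin{align*}
\|u_1-u_2\|_\infty\le T\|f_1-f_2\|_\infty+\|g_1-g_2\|_\infty.
\end{align*}
\end{lemma}
\begin{proof}
The range of each continuous function $\fL u_i$ is an interval on which $F'$ is
bounded. The convex hull of the two ranges adds to them at most a bounded interval,
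so $0\le F'\le\Lambda$ on this hull for some finite $\Lambda$. Hence $w=u_1-u_2$
satisfies
\begin{align}\label{eq:sub}
-\dt w\le\Lambda(\fL w)^++\|f_1-f_2\|_\infty.
\end{align}
Fix $A>\|f_1-f_2\|_\infty$ and $t_0\in\T$. Put $z=w-A(T-t)$ and take
$M>2\|z\|_\infty$. The function $z+M\chi_R$ is larger at every point with
$x\in B_R$ than at every point with $x\notin B_{2R}$. It thus attains its maximum
over $[t_0,T]\times\X$ at some $(\bar t,\bar x)$.

If $\bar t<T$, then at this point $\dt w+A\le0$, and
$\fL w\le M\|\fL\chi_R\|_\infty$ by Lemma~\ref{lem:pmp}. So \eqref{eq:sub} gives
$A\le\Lambda M\|\fL\chi_R\|_\infty+\|f_1-f_2\|_\infty$, which is false for large
$R$ by \eqref{eq:cutoff}. For large $R$ we therefore have $\bar t=T$, and
$z\le\|g_1-g_2\|_\infty$ on $[t_0,T]\times B_R$. Let $R\to\infty$, $t_0\to0$, and
$A\to\|f_1-f_2\|_\infty$. Then exchange $u_1$ and $u_2$.
\end{proof}

\section{Fokker--Planck equations}\label{sec:fp}

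In this section $K>0$ and $b\in C(\T\times\X,[0,K])$. For a time step $h>0$ put
\begin{align*}
\fL_h=\frac{P_{Kh}-I}{Kh},\qquad\tau_h(s)=h\lfloor s/h\rfloor,
\end{align*}
and for $h=0$ put $\fL_0=\fL$ and $\tau_0(s)=s$. For $h\ge0$ we look for $m\in\CPX$
such that, for all $\phi\in\Cc$ and $t\in\Tb$,
\begin{align}\label{eq:E}
m(t)[\phi]=m_0[\phi]+\int_0^tm(\tau_h(s))\big[b(s)\fL_h\phi\big]\,ds.\tag{$E_h$}
\end{align}
Since $\|\fL_h\phi\|_\infty\le\|\fL\phi\|_\infty$ by \eqref{eq:hille},
\begin{align}\label{eq:inX}
\text{every solution of \eqref{eq:E}, for any $h\ge0$, belongs to $\XK$.}
\end{align}

\subsection{The Euler scheme}

\begin{lemma}\label{lem:euler}
For $h>0$, equation \eqref{eq:E} has exactly one solution.
\end{lemma}
\begin{proof}
For $k=0,1,\dots$ and $t\in[kh,(k+1)h]\cap\Tb$ let
\begin{align*}
\theta_k(t,x)=\frac1{Kh}\int_{kh}^tb(s,x)\,ds\in[0,1].
\end{align*}
Equation \eqref{eq:E} says that $m(0)=m_0$ and
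$m(t)[\phi]=m(kh)[\phi+\theta_k(t)(P_{Kh}\phi-\phi)]$ for such $k$ and $t$.
Equivalently,
\begin{align*}
m(t)=\big(1-\theta_k(t)\big)\,m(kh)+p_{Kh}*\big(\theta_k(t)\,m(kh)\big).
\end{align*}
This recursion determines a continuous flow of probability measures.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $b_n\in C(\T\times\X,[0,K])$, and let $b_n(s)\to b(s)$ locally uniformly for
each $s\in\T$. Suppose that either $h_n=h>0$ for all $n$, or $h_n\to h=0$. If $m_n$
solves $(E_{h_n})$ with coefficient $b_n$, and $m_n\to m$ in $\CPX$, then $m$
solves \eqref{eq:E} with coefficient $b$.
\end{lemma}
\begin{proof}
Fix $\phi$ and $s$. The measures $m_n(\tau_{h_n}(s))$ converge weakly to
$m(\tau_h(s))$, and in particular they are tight. By \eqref{eq:hille}, the
continuous functions $b_n(s)\fL_{h_n}\phi$ are bounded by $K\|\fL\phi\|_\infty$ and
converge locally uniformly to $b(s)\fL_h\phi$. So the integrands in $(E_{h_n})$
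converge for each $s$, and dominated convergence applies.
\end{proof}

\subsection{Test functions}
Every very weak solution of \eqref{eq:fp} solves $(E_0)$. The next lemma gives the
converse, and it also allows solutions of \eqref{eq:hjb} as test functions.

\begin{lemma}\label{lem:test}
If $m$ solves $(E_0)$, then \eqref{eq:weak} holds for every $w\in\Cbb$ with
$\dt w,\fL w\in\Cb$. In particular, $m$ is a very weak solution of \eqref{eq:fp}.
\end{lemma}
\begin{proof}
Fix $y\in\X$. By $(E_0)$, the function $s\mapsto m(s)[\rho_\delta(\,\cdot-y)]$ is
Lipschitz, with derivative $m(s)[b(s)(\fL\rho_\delta)(\,\cdot-y)]$. Multiply it by
the Lipschitz function $w(s,y)$, apply the product rule, and integrate over
$(s,y)\in(0,t)\times\X$. The Fubini theorem applies because
$\rho_\delta,\fL\rho_\delta\in L^1(\X)$. Since
$w*\fL\rho_\delta=\fL(w*\rho_\delta)=(\fL w)*\rho_\delta$, the result is
\begin{align*}
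&m(t)[w(t)*\rho_\delta]-m_0[w(0)*\rho_\delta]\\
&\qquad=\int_0^tm(s)\big[\dt w(s)*\rho_\delta+b(s)\big(\fL w(s)*\rho_\delta\big)\big]\,ds.
\end{align*}
Let $\delta\to0$ and use dominated convergence.
\end{proof}

\section{The mean field game system}\label{sec:mfg}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
Let $K$ be the constant in (S3).

\step{Step 1. The coefficient}
Let $\mu\in\XK$. By Lemma~\ref{lem:compact} and (S1), there is a solution
$u_\mu\in\HJ$ of \eqref{eq:hjb} with data $(\cF(\mu),\cG(\mu(T)))$. By (S3) and
Lemma~\ref{lem:hjb} it is unique, and $b_\mu=F'(\fL u_\mu)$ belongs to
$C(\T\times\X,[0,K])$. If $\mu_n\to\mu$ in $\XK$, then
$\|u_{\mu_n}-u_\mu\|_\infty\to0$ by (A4) and Lemma~\ref{lem:hjb}. By (S2) and the
continuity of $F'$,
\begin{align}\label{eq:bconv}
b_{\mu_n}(s)\to b_\mu(s)\quad\text{locally uniformly, for each $s\in\T$}.
\end{align}

\step{Step 2. A fixed point}
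For $h>0$, let $\Phi_h(\mu)$ be the solution of \eqref{eq:E} with coefficient
$b_\mu$. By Lemma~\ref{lem:euler} and \eqref{eq:inX}, this defines a map
$\Phi_h:\XK\to\XK$. If $\mu_n\to\mu$, then by \eqref{eq:bconv} and
Lemma~\ref{lem:limit} every limit point of $\Phi_h(\mu_n)$ equals $\Phi_h(\mu)$.
As $\XK$ is compact, $\Phi_h$ is continuous. By the Schauder theorem
\cite[\S6]{GD}, a continuous self-map of a non-empty compact convex subset of a
normed space has a fixed point. We apply it with the norm $\sup_t\|\cdot\|_0$ and
obtain $m_h\in\XK$ with $m_h=\Phi_h(m_h)$.

\step{Step 3. Vanishing time step}
By compactness, $m_{h_n}\to m\in\XK$ for some sequence $h_n\to0$. By
\eqref{eq:bconv} and Lemma~\ref{lem:limit}, $m$ solves $(E_0)$ with coefficient
$b_m=F'(\fL u_m)$. By Lemma~\ref{lem:test}, $(u_m,m)$ is a classical--very weak
solution of \eqref{eq:mfg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
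Let $(u_i,m_i)$, $i=1,2$, be solutions, and write $v_i=\fL u_i$ and $f_i=\cF(m_i)$.
The coefficients $F'(v_i)$ are bounded, so $m_i\in\HPX$ by \eqref{eq:inX} and
Lemma~\ref{lem:compact}. Thus $u_i\in\HJ$, and by (S4) Lemma~\ref{lem:test} applies
to $w=u_1-u_2$. Put
\begin{align*}
D(p,q)=F(q)-F(p)-F'(p)(q-p),
\end{align*}
which is non-negative by (A2). The equations for $u_1$ and $u_2$ give
\begin{align*}
\dt w+F'(v_1)\fL w&=D(v_1,v_2)-(f_1-f_2),\\
\dt w+F'(v_2)\fL w&=-D(v_2,v_1)-(f_1-f_2).
\end{align*}
Write \eqref{eq:weak} at $t=T$ for $m_1$ and for $m_2$, and subtract:
\begin{align*}
&\int_0^T\Big(m_1\big[D(v_1,v_2)\big]+m_2\big[D(v_2,v_1)\big]\Big)\,ds\\
&\qquad=(m_1-m_2)(T)\big[\cG(m_1(T))-\cG(m_2(T))\big]
+\int_0^T(m_1-m_2)[f_1-f_2]\,ds.
\end{align*}
The right-hand side is non-positive by (A5). Hence $D(v_1,v_2)=0$ almost everywhere
with respect to $m_1(s,dx)\,ds$. If $D(p,q)=0$, then $q$ minimises $D(p,\cdot\,)$,
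and so $F'(q)=F'(p)$. Therefore $F'(v_1)=F'(v_2)$ almost everywhere for the same
measure, and $m_1$ also solves \eqref{eq:fp} with $b=F'(v_2)$. Now (S5) gives
$m_1=m_2$, and Lemma~\ref{lem:hjb} gives $u_1=u_2$.
\end{proof}

\appendix
\section{Pointwise values of L\'evy operators}\label{app}

This appendix is needed only for Remark~\ref{rem:classical}. Consider the bounded
continuous functions for which the formula in (L) is defined at every point and
yields a continuous function. The integral may be a principal value, and the
gradient terms may be omitted when they cancel. In each of these readings the
formula defines an operator $A$ with the properties listed below. The proof is the
usual argument that the maximum principle implies closability.

\begin{lemma}
Let $\mathcal{D}$ be a translation invariant vector space with
$C_b^\infty(\X)\subset\mathcal{D}\subset C_b(\X)$. Let $A:\mathcal{D}\to C(\X)$ be
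linear, commute with translations, and agree with $\fL$ on $C_b^\infty(\X)$.
Suppose that $Aw\le0$ at every global maximum point of $w$, for all
$w\in\mathcal{D}$. Then $\fL w=Aw$ in the sense of \eqref{eq:Lw} for all
$w\in\mathcal{D}$.
\end{lemma}
\begin{proof}
Fix $w\in\mathcal{D}$ and $\varphi\in\Cc$, and consider the errors of the Riemann
sums,
\begin{align*}
z_k=k^{-d}\sum_{y\in k^{-1}\mathbb{Z}^d}\varphi(y)\,w(\,\cdot-y)-w*\varphi\in\mathcal{D}.
\end{align*}
They are uniformly bounded. Moreover, $z_k\to0$ and
$Az_k\to e:=(Aw)*\varphi-\fL(w*\varphi)$ locally uniformly. Fix $x_0$, and take
$\eta$ and $\epsilon$ as in the proof of Lemma~\ref{lem:pmp}. Let
$M>2\sup_k\|z_k\|_\infty$, and let $R$ be so large that $\eta$ is supported in
$B_R$. Then $z_k+M\chi_R+\epsilon\eta$ has a global maximum point $x_k\in B_{2R}$.
Since $x_0$ is the only maximum point of $M\chi_R+\epsilon\eta$, we have
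$x_k\to x_0$. Therefore
\begin{align*}
e(x_0)=\lim_{k\to\infty}Az_k(x_k)\le M\|\fL\chi_R\|_\infty+\epsilon\|\fL\eta\|_\infty.
\end{align*}
By \eqref{eq:cutoff}, letting $R\to\infty$ and $\epsilon\to0$ gives $e(x_0)\le0$.
The same argument for $-w$ shows that $e=0$.
\end{proof}

\end{document}
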